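\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Strong convergence and uniqueness in the inviscid limit]{Strong convergence and uniqueness in the inviscid limit of a two-species Brinkman model of tissue growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two cell populations moving according to Brinkman's law approach a solution of the corresponding Darcy system when the viscosity vanishes. For the power-law pressure, Elbar and Skrzeczkowski proved this with weak convergence of the densities along a subsequence. We show, under the same assumptions and in every dimension, that each density converges strongly, uniformly in time. We also prove that the Darcy system has only one weak solution, so that the whole family converges, in four situations: in dimension one, for equal growth rates, for a tumour compactly contained in its host tissue, and for Baire-generic data. In the first three we give an algebraic rate. The main tool is a pointwise Aronson--B\'enilan estimate with a logarithmic loss. It holds for every weak solution of the Darcy system and prevents cells from reaching the vacuum.
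\end{abstract}

\maketitle

\section{Introduction}

In mechanical models of living tissue, cells move away from regions of high pressure and stop dividing when the pressure reaches a homeostatic value. The models differ in the law that turns the pressure $p$ into a velocity. With Darcy's law the velocity is $-\nabla p$, and the total density solves an equation of porous medium type \cite{PQV}. With Brinkman's law the pressure is first smoothed by a viscosity $\sigma>0$ \cite{PV}. For two populations on $[0,T]\times\R^d$ and an exponent $\gamma>1$, the Brinkman system is
\begin{equation}\label{eq:B}
\begin{gathered}
\p_t u_\sigma-\DIV(u_\sigma\nabla W_\sigma)=u_\sigma F(p_\sigma),\qquad
\p_t v_\sigma-\DIV(v_\sigma\nabla W_\sigma)=v_\sigma G(p_\sigma),\\
-\sigma\Delta W_\sigma+W_\sigma=p_\sigma=(u_\sigma+v_\sigma)^\gamma,
\end{gathered}
\end{equation}
and the Darcy system is
\begin{equation}\label{eq:D}
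\p_t u-\DIV(u\nabla p)=uF(p),\qquad \p_t v-\DIV(v\nabla p)=vG(p),\qquad p=(u+v)^\gamma .
\end{equation}

The limit $\sigma\to0$ was justified for $\gamma=1$ in \cite{DDMS} and for $\gamma>1$ by Elbar and Skrzeczkowski \cite{ES}. David, Jacobs and Kim \cite{DJK} treated general pressure laws and the joint incompressible limit, and \cite{DMS,LL} consider many phenotypes. These results give weak convergence of the individual densities along subsequences. In \cite{ES} strong compactness is regarded as out of reach, for lack of a uniform bound on $D^2W_\sigma$. The rates of convergence that we know of for such nonlocal approximations of the porous medium equation concern one population, $\gamma=1$ and no growth \cite{AZ,CEFS,CGS}.

Weak solutions of \eqref{eq:D} exist in every dimension \cite{GPS,J1}. Under second order assumptions on the initial pressure, Jacobs \cite{J2} constructed one that is Lagrangian and keeps segregated species apart, and he left uniqueness open. Well-posedness results are available for special one-dimensional problems \cite{BDM,BGH} and for smooth data without vacuum \cite{DJ}. Weak solutions are not unique if the species have different drifts \cite{CJSY,EP}.

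We work under the hypotheses of \cite{ES}.

\begin{Ass}\label{ass}
Throughout the paper:
\begin{enumerate}[label=(\Alph*)]
\item $F,G\in C^1(\R)$ satisfy $\sup F'<0$, $\sup G'<0$ and $F(p_H)=G(p_H)=0$ for some $p_H>0$.
\item\label{ass:data} $u^0,v^0\ge0$, and $\rho^0=u^0+v^0$ satisfies $(\rho^0)^\gamma\le p_H$ and $\jx^2\rho^0\in L^1(\R^d)$, where $\jx^2=1+|x|^2$.
\end{enumerate}
\end{Ass}

\begin{Def}[Weak solutions]
A weak solution of \eqref{eq:B} or \eqref{eq:D} is a pair of nonnegative functions in $L^\infty(0,T;L^1(\R^d))$ whose pressure is at most $p_H$ and which satisfies the continuity equations, with initial data $(u^0,v^0)$, against test functions in $C_c^\infty([0,T)\times\R^d)$. For \eqref{eq:D} we also require $\nabla p\in L^2((0,T)\times\R^d)$. We always use the representatives that are weakly continuous in time.
\end{Def}

Our starting point is the following result.

\begin{thm}[Elbar--Skrzeczkowski \cite{ES}]\label{thm:ES}
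System \eqref{eq:B} has a weak solution for each $\sigma>0$. Every sequence of weak solutions with $\sigma\to0$ has a subsequence along which $(u_\sigma,v_\sigma)$ converges weakly* in $L^\infty((0,T)\times\R^d)$ to a weak solution $(u,v)$ of \eqref{eq:D}, while $p_\sigma\to p$ in $L^q((0,T)\times\R^d)$ for $1\le q<\infty$ and $\nabla W_\sigma\to\nabla p$ in $L^2((0,T)\times\R^d)$.
\end{thm}

The first main theorem needs no further hypothesis.

\begin{thm}[Strong convergence]\label{thm:strong}
In Theorem \ref{thm:ES} the subsequence can be chosen so that
\begin{equation}\label{eq:strong}
u_\sigma\to u,\quad v_\sigma\to v\qquad\text{strongly in }C([0,T];L^q(\R^d))\text{ for all }1\le q<\infty .
\end{equation}
\end{thm}

The second one removes the subsequence. We write $\rho=u+v$ and $\rho_\sigma=u_\sigma+v_\sigma$.

\begin{thm}[Uniqueness and rates]\label{thm:unique}
In each of the following cases \eqref{eq:D} has exactly one weak solution, and \eqref{eq:strong} holds for the whole family. The estimates hold for $t\in[0,T]$ and $\sigma\in(0,1)$.
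\begin{enumerate}[label=(\Alph*)]
\item\label{c:FG} $F=G$. Then $\|(\rho_\sigma-\rho)(t)\|_{H^{-1}(\R^d)}\le C\sigma^{1/4}$.
\item\label{c:1d} $d=1$. Then the primitives $\int_{-\infty}^x(u_\sigma-u)(t)$ and $\int_{-\infty}^x(v_\sigma-v)(t)$ have norm at most $C\sigma^{1/4}$ in $L^2(\R;\jx^{-2}\diff x)$.
\item\label{c:in} $u^0$ vanishes outside a compact set $K$, and $\rho^0$ is positive and H\"older continuous in a neighbourhood of $K$. Then, for some $\kappa>0$ depending on the data and on $T$,
$$
\|(u_\sigma-u)(t)\|_{H^{-1}(\R^d)}+\|(v_\sigma-v)(t)\|_{H^{-1}(\R^d)}\le C\sigma^\kappa .
$$
\item\label{c:gen} $(u^0,v^0)$ belongs to a certain dense $G_\delta$ subset of $\mathcal A$. Here $\mathcal A$ is either the set of all data in Assumption \ref{ass}\ref{ass:data} or the set of those with $u^0v^0=0$, with the complete metric of $L^1(\jx^2\diff x)$.
\end{enumerate}
\end{thm}

Case \ref{c:in} describes a tumour $u$ inside a host tissue $v$. The interface between them is arbitrary, and the tissue may have a free boundary. We do not prove uniqueness for \emph{every} datum when $d\ge2$ and $F\ne G$. For instance, two given colonies that meet at the edge of the vacuum are covered by Theorem \ref{thm:strong} but not by case \ref{c:in}. We do not claim that the rates are optimal.

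Both theorems rest on the following description of all weak solutions of \eqref{eq:D}. We set $\nabla p=0$ where $p=0$, and call $Y\in H^1(0,T;\R^d)$ a \emph{trajectory} if $\dot Y(t)=-\nabla p(t,Y(t))$ for a.e.\ $t$. The symbol $\#$ denotes the push-forward of measures.

\begin{thm}[Structure of weak solutions]\label{thm:flow}
Let $(u,v)$ be any weak solution of \eqref{eq:D}. Then $p$ is continuous for $t>0$, and for each $t_0>0$
\begin{equation}\label{eq:AB}
\Delta p\ge-C(t_0)\log\frac{e\,p_H}{p}\qquad\text{a.e. in }\{t\ge t_0,\ p>0\}.
\end{equation}
From a.e.\ $a\in\{\rho^0>0\}$ there starts exactly one trajectory $X(\cdot,a)$. It stays in $\{p>0\}$, the maps $X(t,\cdot)$ are injective, and
\begin{equation}\label{eq:rep}
u(t)=X(t)_\#\big(u^0e^{A(t)}\big),\qquad v(t)=X(t)_\#\big(v^0e^{B(t)}\big),
\end{equation}
where $A(t,a)=\int_0^tF(p(s,X(s,a)))\diff s$ and $B$ is defined likewise with $G$. In particular, $u^0v^0=0$ implies $uv=0$.
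\end{thm}

The strategy avoids any estimate on $D^2W_\sigma$. The function $\sqrt{u_\sigma v_\sigma}$ solves a linear continuity equation, which passes to the limit. If the limiting velocity has an injective flow, the weak limit of $\sqrt{u_\sigma v_\sigma}$ must be $\sqrt{uv}$, and this excludes oscillations. The field $\nabla p$ is locally log-Lipschitz where $p>0$, so the main danger is that a trajectory reaches the vacuum. Estimate \eqref{eq:AB} rules this out. For uniqueness we compare an arbitrary solution of \eqref{eq:D} with the solutions of \eqref{eq:B}. We use a negative norm for the total density, which tolerates vacuum, and the flows for the species.

Several ingredients come from earlier work. Estimate \eqref{eq:AB} is a two-species version of the bound of Aronson and B\'enilan \cite{AB}. Integral versions were proved in \cite{GPS} and in \cite{J2}, which is the work closest to Theorem \ref{thm:flow}. From \cite{J2} we take the idea of testing with a weight in $p$ times a convex function of $\Delta p+R$, where $R$ is the mean growth rate. The new step is that an exponential and a suitable superlinear weight give a pointwise bound, for every weak solution and all admissible data. The entropy identity in Proposition \ref{prop:B} is a case of those in \cite{DJK}. The $H^{-1}$ estimate follows \cite{DDP}, the comparison of flows follows Yudovich and Loeper \cite{Lo,Yu}, and the Baire argument goes back to Orlicz \cite{Or}.

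\section{A priori estimates}

We use the notation
$$
\phi(s)=\tfrac{\gamma}{\gamma+1}s^{\gamma+1},\qquad S=uF(p)+vG(p),\qquad R=S/\rho,\qquad \nu=1+\tfrac1{2\gamma},
$$
with $R=0$ where $\rho=0$, and we define $S_\sigma$ in the same way. Then $0\le R\le R_0:=\max\{F(0),G(0)\}$ and
\begin{equation}\label{eq:pme}
\p_t\rho=\Delta\phi(\rho)+R\rho .
\end{equation}
Constants never depend on $\sigma\in(0,1)$, and in this section they depend on the initial data only through a bound for $\int\jx^2\rho^0$. The exponent $\alpha\in(0,1)$ may decrease from line to line.

\begin{proposition}\label{prop:B}
Let $(u_\sigma,v_\sigma)$ be a weak solution of \eqref{eq:B} and put $\hat\rho_\sigma=W_\sigma^{1/\gamma}$.
\begin{enumerate}[label=(\Alph*)]
\item\label{B:flow} The field $-\nabla W_\sigma$ has a flow of homeomorphisms $X_\sigma$, and \eqref{eq:rep} holds for $(u_\sigma,v_\sigma)$, with $A_\sigma,B_\sigma$ defined by $p_\sigma$ and $X_\sigma$.
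\item\label{B:energy} $\sup_t\int\jx^2\rho_\sigma\le C$, and $t\mapsto\int p_\sigma(t)-Ct$ is nonincreasing.
\item\label{B:error} With $E_\sigma=(\rho_\sigma-\hat\rho_\sigma)\nabla W_\sigma$ we have
\begin{equation}\label{eq:pert}
\p_t\rho_\sigma=\Delta\phi(\hat\rho_\sigma)+\DIV E_\sigma+S_\sigma,
\end{equation}
and $\eps_\sigma(t):=\|E_\sigma(t)\|_{L^1}+\|(p_\sigma-W_\sigma)(t)\|_{L^2}$ satisfies $\int_0^T\eps_\sigma\le C\sqrt\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $\sigma$, both $W_\sigma$ and $\Delta W_\sigma$ lie in $L^\infty(0,T;L^1\cap L^\infty)$. Hence $\nabla W_\sigma$ is bounded, log-Lipschitz and in $L^\infty(0,T;H^1)$. The DiPerna--Lions theory \cite{DL} gives \ref{B:flow}, continuity in time with values in $L^1$, and, for $h\in C^1$,
\begin{equation}\label{eq:ren}
\p_th(\rho_\sigma)-\DIV(h(\rho_\sigma)\nabla W_\sigma)=\big(\rho_\sigma h'(\rho_\sigma)-h(\rho_\sigma)\big)\Delta W_\sigma+h'(\rho_\sigma)S_\sigma .
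\end{equation}
The choice $h(s)=s^\gamma$ yields
$$
\ddt\int p_\sigma+(\gamma-1)\int\big(|\nabla W_\sigma|^2+\sigma|\Delta W_\sigma|^2\big)\le C\int p_\sigma .
$$
As in \cite[Proposition 2.1]{ES}, this gives \ref{B:energy} and the bound on $p_\sigma-W_\sigma=-\sigma\Delta W_\sigma$.

Equation \eqref{eq:pert} holds because $\nabla\phi(\hat\rho_\sigma)=\hat\rho_\sigma\nabla W_\sigma$. To bound $E_\sigma$, take $h(s)=s\log(s+\epsilon)$ in \eqref{eq:ren} and let $\epsilon\to0$. The moment bound controls $\int\rho_\sigma|\log\rho_\sigma|$, so
$$
C\ge-\int_0^T\!\!\int\rho_\sigma\Delta W_\sigma=\int_0^T\!\!\int\Big(\frac{(\rho_\sigma-\hat\rho_\sigma)(p_\sigma-W_\sigma)}{\sigma}+\frac1\gamma\,\hat\rho_\sigma^{\,1-\gamma}|\nabla W_\sigma|^2\Big).
$$
Since $|\rho_\sigma-\hat\rho_\sigma|\le\hat\rho_\sigma^{\,1-\gamma}|p_\sigma-W_\sigma|$, we have
$$
|E_\sigma|^2\le(\rho_\sigma-\hat\rho_\sigma)(p_\sigma-W_\sigma)\cdot\hat\rho_\sigma^{\,1-\gamma}|\nabla W_\sigma|^2 .
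$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

From now on $(u,v)$ is an arbitrary weak solution of \eqref{eq:D}, and $\Omega=\{t>0,\ p>0\}$. The next proposition uses only \eqref{eq:pme} and the bounds on $R$. It is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:D}
We have $\rho\in C([0,T];L^1(\R^d))$, and:
\begin{enumerate}[label=(\Alph*)]
\item\label{D:mom} $\sup_t\int\jx^2\rho+\int_0^T\!\int\jx^2|\nabla p|^2\le C$.
\item\label{D:hol} $\|\rho\|_{C^\alpha([t_0,T]\times\R^d)}\le C(t_0)$ for $t_0>0$. In particular, $\{t\ge t_0,\ p\ge\lambda\}$ is compact for each $\lambda>0$.
\item\label{D:sec} $\iint_\Omega t\,\big(p|D^2p|^2+p^{\nu-2}|\nabla p|^4\big)\le C$.
\item\label{D:ini} For $a\in\R^d$, $t/4\le s\le t\le T$ and $|x-a|\le2\sqrt t$,
$$
|\rho(s,x)-\rho^0(a)|\le o_a(t):=C\Big(t+\int e^{-|y|}\,|\rho^0(a+\sqrt t\,y)-\rho^0(a)|\diff y\Big)^\alpha .
$$
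\end{enumerate}
\end{proposition}

Away from the vacuum the pressure is more regular. Here the transport equations for $u$ and $v$ enter.

\begin{lem}\label{lem:local}
In $\Omega$, the functions $\p_tp$ and $D^2p$ belong to $L^q_{loc}$ for all $q<\infty$, the functions $\nabla p$ and $w:=\Delta p+R$ are continuous, $\nabla w\in L^2_{loc}$, and
\begin{align}
\p_tp&=\gamma pw+|\nabla p|^2,\label{eq:p}\\
\p_tw&=\gamma\Delta(pw)+2\nabla p\cdot\nabla w+2|D^2p|^2-\DIV(R\nabla p)+f,\label{eq:w}
\end{align}
where $|f|\le C(1+|w|)$. Moreover, suppose that $r\le1$ and that $\lambda/2\le p\le2\lambda$ on the cylinder $Q=(t-r^2,t]\times B(a,r\sqrt\lambda)\subset\Omega$. Put $m=(\lambda r^2)^{-1}\osc_Qp$. For $x,y\in B(a,r\sqrt\lambda/2)$ and $\ell=|x-y|/(r\sqrt\lambda)$ we have, at time $t$,
\begin{gather}
\frac{|\nabla p(x)|}{r\sqrt\lambda}+|w(x)|+\frac{|w(x)-w(y)|}{\ell^\alpha}\le C(m+1),\label{eq:loc1}\\
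|\nabla p(x)-\nabla p(y)|\le C|x-y|\big(m+\log(e/\ell)\big).\label{eq:loc2}
\end{gather}
\end{lem}

\begin{proof}
Since $p$ is continuous, it suffices to work in such a cylinder. Put $\tilde p(s,z)=\lambda^{-1}p(t+r^2s,a+r\sqrt\lambda z)$ and $\tilde\rho=\tilde p^{1/\gamma}$. On $(-1,0]\times B_1$,
$$
\p_s\tilde\rho=\DIV(\gamma\tilde p\,\nabla\tilde\rho)+\tilde S,\qquad \tilde S=r^2R\tilde\rho,\qquad \tfrac12\le\tilde p\le2 .
$$
Up to a constant, $M=r^2(m+1)\le C$ bounds both $\tilde S$ and the oscillation of $\tilde\rho$. We use the interior estimates for linear uniformly parabolic equations \cite{LSU,Li}, shrinking the cylinder each time but keeping it larger than $(-1/4,0]\times B_{1/2}$. The De Giorgi--Nash estimate makes the coefficient $\gamma\tilde p$ H\"older continuous. The Schauder estimate in divergence form then does the same for its gradient. The $L^q$ estimate now gives
\begin{equation}\label{eq:W2q}
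\|\nabla\tilde p\|_{C^\alpha}+\|\p_s\tilde p\|_{L^q}+\|D^2\tilde p\|_{L^q}\le C_qM,
\end{equation}
and \eqref{eq:p} follows.

The function $\phi(\tilde\rho)$ solves $(\p_s-\gamma\tilde p\Delta)\phi(\tilde\rho)=\gamma\tilde p\tilde S$. Extend the H\"older coefficient to the whole space, extend the right-hand side by zero, and let $\phi_1$ be the corresponding volume potential. The Gaussian bounds for the first two derivatives of the fundamental solution \cite[Chapter IV]{LSU} give $|\phi_1|\le Cr^2$ and, for $|z-z'|=\ell\le1$,
$$
|\nabla\phi_1(s,z)-\nabla\phi_1(s,z')|\le Cr^2\int_0^1\min\{\tau^{-1/2},\ell/\tau\}\diff\tau\le Cr^2\ell\log(e/\ell).
$$
The difference $\phi(\tilde\rho)-\phi_1$ solves the homogeneous equation, so by the Schauder estimate its Hessian is bounded by $CM$. Since $\nabla\tilde p=\nabla\phi(\tilde\rho)/\tilde\rho$, we obtain \eqref{eq:loc2}.

Next, multiply the equations in \eqref{eq:D} by $F(p)$ and $G(p)$ and use \eqref{eq:p}. This gives
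\begin{equation}\label{eq:S}
\p_tS=\DIV(S\nabla p)+f_0,\qquad f_0=uF^2+vG^2+\gamma p\,(uF'+vG')\,w,
\end{equation}
and $|f_0|\le C\rho(1+|w|)$. Hence $n=\p_s\tilde\rho$ solves
$$
\p_sn-\DIV(\gamma\tilde p\nabla n)=\DIV\big((\gamma n+\tilde S)\nabla\tilde p\big)+\tilde f_0,
$$
where $\tilde f_0$ is the rescaled $f_0$. By \eqref{eq:W2q}, the functions $n$, $(\gamma n+\tilde S)\nabla\tilde p$ and $\tilde f_0$ are bounded by $C_qM$ in $L^q$. Apply the energy and De Giorgi--Nash estimates to the difference quotients of $\tilde\rho$ in time, which solve equations of the same form. We get $\|\nabla n\|_{L^2}+\|n\|_{C^\alpha}\le CM$. Since $r^2w=(n-\nabla\tilde\rho\cdot\nabla\tilde p)/\tilde\rho$, this proves \eqref{eq:loc1} and the regularity of $w$.

Finally, \eqref{eq:S} and $\p_t\rho=\nabla\rho\cdot\nabla p+\rho w$ give
$$
\p_tR=\DIV(R\nabla p)+f_0/\rho-Rw .
$$
Also, in the sense of distributions,
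$$
\Delta|\nabla p|^2=2|D^2p|^2+2\nabla p\cdot\nabla w-2\DIV(R\nabla p)+2R\Delta p .
$$
Adding $\p_tR$ to the Laplacian of \eqref{eq:p} gives \eqref{eq:w} with $f=f_0/\rho-Rw+2R\Delta p$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:AB}]
We first show that $-w$ is exponentially integrable. Fix $t_0>0$ and put $\tau=t-t_0$, $y=\tau w$ and $\theta=(1+TR_0)^{-1}$. For $L>0$, let $\beta$ be the $C^1$ function that equals $e^{-\theta y}$ for $y\ge-L$ and is affine for $y\le-L$. Then
$$
\beta'\le0\le\beta''\le\theta^2\beta,\qquad 0\le\beta(y)\le C_L(1+|y|).
$$
Let $\omega(p)=p^\nu\chi(p/\epsilon)$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $t\ge t_0$, the function $\omega(p)$ is supported in a compact subset of $\Omega$. By Lemma \ref{lem:local} we may therefore test the equation for $y$ with $\omega(p)\beta'(y)$. We write $\Delta(py)=\DIV(p\nabla y)+\nabla p\cdot\nabla y+y\Delta p$, integrate the terms containing $\nabla p\cdot\nabla\beta(y)$ by parts, and use \eqref{eq:p}. The result is
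$$
\ddt\int\omega\beta+\gamma\int p\,\omega\beta''|\nabla y|^2=I_1+I_2+I_3,
$$
where
\begin{align*}
I_1&=\int\beta\,\Big[(\gamma p\omega''-\omega')|\nabla p|^2+\gamma p\omega'w+\big(\gamma p\omega'-(\gamma+2)\omega\big)\Delta p\Big],\\
I_2&=\tau\int R\,\big(\omega'\beta'|\nabla p|^2+\omega\beta''\,\nabla p\cdot\nabla y\big),\\
I_3&=\int\omega\beta'\,\Big[w+\gamma\tau w\Delta p+2\tau|D^2p|^2+\tau f\Big].
\end{align*}

The first term of $I_2$ is nonpositive. By Young's inequality and the choice of $\theta$,
$$
I_2\le\gamma\int p\,\omega\beta''|\nabla y|^2+\frac14\int\frac\omega p\,\beta\,|\nabla p|^2 .
$$
Where $p\ge2\epsilon$, the bracket in $I_1$ equals
$$
-\frac\nu2\,p^{\nu-1}|\nabla p|^2+p^\nu\Big((\gamma-1)w+\frac32R\Big),
$$
because $\gamma\nu=\gamma+\frac12$. The first term absorbs what is left of $I_2$ on this set. For the second, note that $w\beta\le|w|$, since $\beta\le1$ where $w\ge0$.

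The bracket in $I_3$ is at least $w+\gamma\tau w^2-C\tau(1+|w|)$. There is a constant $K_0$, independent of $L$ and $\epsilon$, such that this is nonnegative where $y\le-K_0$: there $\tau w^2\ge K_0|w|$ and $|w|\ge K_0/T$. Where $y>-K_0$ we have $|\beta'|\le e^{K_0}$. Hence $I_3\le C\int p^\nu(1+|w|)$, and altogether
\begin{multline*}
\ddt\int\omega\beta\le C\int\omega\beta+C\int p^\nu(1+|w|)\\
+C_L\int_{\{0<p<2\epsilon\}}(1+|w|)\big(p^{\nu-1}|\nabla p|^2+p^\nu(1+|w|)\big).
\end{multline*}
The last two integrands are integrable over $\Omega\cap\{t\ge t_0\}$, by Proposition \ref{prop:D} and the inequality $p^{\nu-1}|\nabla p|^2|w|\le p^{\nu-2}|\nabla p|^4+p^\nu w^2$. At $t=t_0$ we have $\beta(y)=1$. We apply Gronwall's lemma, let $\epsilon\to0$ and then let $L\to\infty$. This gives
\begin{equation}\label{eq:exp}
\sup_{t\in[t_0,T]}\int_{\{p(t)>0\}}p^\nu e^{-\theta(t-t_0)w}\diff x\le C(t_0).
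\end{equation}

Now let $(t,x)\in\Omega$ with $t\ge2t_0$ and $w(t,x)\le-1$, and put $\lambda=p(t,x)$. By Proposition \ref{prop:D}\ref{D:hol}, Lemma \ref{lem:local} applies at $(t,x)$ with $r=c(t_0)\lambda^{1/\alpha}$ and $m\le2r^{-2}$. By \eqref{eq:loc1}, we have $w(t,\cdot)\le w(t,x)+1$ and $p(t,\cdot)\ge\lambda/2$ on a ball of radius $c(t_0)\lambda^N$, where $N$ depends only on $\alpha$. So \eqref{eq:exp} yields
$$
\lambda^{\nu+Nd}\,e^{\theta t_0(-w(t,x)-1)}\le C(t_0).
$$
Taking logarithms and renaming $t_0$, we find
\begin{equation}\label{eq:ABw}
w\ge-C(t_0)\log(e\,p_H/p)\qquad\text{everywhere in }\Omega\cap\{t\ge t_0\}.
\end{equation}
Since $R\le R_0$, this implies \eqref{eq:AB}.
\end{proof}

\section{Strong compactness of the densities}

Let $\mathcal L$ be the set of Lebesgue points $a$ of $\rho^0$ with $\rho^0(a)>0$.

\begin{lem}\label{lem:traj}
A trajectory starting in $\mathcal L$ stays in $\Omega$ for all $t\in(0,T]$. At most one trajectory starts from each point of $\mathcal L$, and trajectories from different points of $\mathcal L$ never meet.
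\end{lem}

\begin{proof}
Let $a\in\mathcal L$, so that $o_a(t)\to0$ as $t\to0$. By Proposition \ref{prop:D}\ref{D:ini}, for small $t$ Lemma \ref{lem:local} applies at $(t,a)$ with
\begin{equation}\label{eq:choice}
\lambda=\rho^0(a)^\gamma,\qquad r=\tfrac12\min\{1,p_H^{-1/2}\}\sqrt t,\qquad m\le C\,\frac{o_a(t)}{\lambda t}.
\end{equation}
A trajectory from $a$ satisfies $|Y(t)-a|\le\sqrt t\,\|\dot Y\|_{L^2(0,t)}=o(\sqrt t)$. Hence $Y(t)\in B(a,r\sqrt\lambda/2)$ for small $t$, and so $(t,Y(t))\in\Omega$. For $t\ge t_0$, and as long as the trajectory remains in $\Omega$, \eqref{eq:p} and \eqref{eq:ABw} give
\begin{equation}\label{eq:along}
\ddt\log\frac{e\,p_H}{p(t,Y(t))}=-\gamma w(t,Y(t))\le C(t_0)\log\frac{e\,p_H}{p(t,Y(t))}.
\end{equation}
Thus the pressure along $Y$ stays bounded below on $[t_0,T]$, and $Y$ never leaves $\Omega$.

By \eqref{eq:loc2}, $\nabla p$ is locally log-Lipschitz in $\Omega$. By Osgood's criterion, two such trajectories that meet at a positive time coincide on $(0,T]$, and hence on $[0,T]$.

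It remains to exclude two trajectories $Y_1,Y_2$ from $a$ with $\ell:=|Y_1-Y_2|>0$ on $(0,T]$. For small $t$ we have $J:=\log(e\sqrt t/\ell)\ge1$, and \eqref{eq:loc2} and \eqref{eq:choice} give $\ell'\le\ell\,(\frac1{4t}+CJ)$. Therefore $J'\ge\frac1{4t}-CJ$, so that $(e^{Ct}J)'\ge\frac1{4t}$. Integrating from $s$ to $t$ gives $e^{Ct}J(t)\ge\frac14\log(t/s)$, which is absurd as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Continuity of $p$ and \eqref{eq:AB} are already proved. We use Maniglia's superposition principle \cite{Ma}, which says the following. Let $z\ge0$ be a narrowly continuous family of finite measures solving $\p_tz+\DIV(zb)=kz$, with $k$ bounded and Borel and $\iint|b|^2z<\infty$. Then there is a finite measure $\Pi$, concentrated on the $H^1$ integral curves $Y$ of $b$, such that for all $t$ and all bounded continuous $\varphi$
$$
\int\varphi\,z(t)=\int\varphi(Y(t))\exp\Big(\int_0^tk(s,Y(s))\diff s\Big)\diff\Pi(Y).
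$$
Applied to $z=\rho$ and $b=-\nabla p$, it shows that a trajectory starts from a.e.\ $a\in\mathcal L$. We remove a null set from $\mathcal L$. By Lemma \ref{lem:traj}, $X$ is then a well-defined Borel map on $[0,T]\times\mathcal L$, and each $X(t,\cdot)$ is injective.

Now let $0\le z\le\rho$ solve $\p_tz-\DIV(z\nabla p)=kz$ with datum $z^0\le\rho^0$. By Lemma \ref{lem:traj}, its measure $\Pi$ is the image of $z^0\diff a$ under $a\mapsto X(\cdot,a)$. Hence
\begin{equation}\label{eq:linrep}
z(t)=X(t)_\#\Big(z^0\exp\int_0^tk(s,X(s,\cdot))\diff s\Big).
\end{equation}
Taking $z=u$ and $z=v$ gives \eqref{eq:rep}. Push-forward by an injective Borel map commutes with taking the geometric mean of two measures, so
\begin{equation}\label{eq:geo}
\sqrt{uv}\,(t)=X(t)_\#\big(\sqrt{u^0v^0}\,e^{(A(t)+B(t))/2}\big).
\end{equation}
In particular, segregation is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
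By Proposition \ref{prop:B}\ref{B:flow}, formula \eqref{eq:geo} also holds for the Brinkman system. Hence $z_\sigma=\sqrt{u_\sigma v_\sigma}$ solves
$$
\p_tz_\sigma-\DIV(z_\sigma\nabla W_\sigma)=\tfrac12(F+G)(p_\sigma)\,z_\sigma,\qquad z_\sigma(0)=\sqrt{u^0v^0}.
$$
Refine the subsequence of Theorem \ref{thm:ES} so that $z_\sigma\to z$ weakly* and $p_\sigma(s)\to p(s)$ in $L^1$ for a.e.\ $s$. Since $p_\sigma$ and $\nabla W_\sigma$ converge strongly, $z$ solves the same equation with $p$ and $\nabla p$. Also $0\le z\le\rho$. Comparing \eqref{eq:linrep} with \eqref{eq:geo}, we find $z=\sqrt{uv}$.

Let $t_\sigma\to t$ in $[0,T]$. The equations make $u_\sigma$, $v_\sigma$ and $z_\sigma$ equicontinuous in time with values in $H^{-1}$. So their values at $t_\sigma$ converge weakly in $L^q$, $1<q<\infty$, to $u(t)$, $v(t)$ and $\sqrt{uv}\,(t)$. By Proposition \ref{prop:B}\ref{B:energy},
$$
\limsup_{\sigma\to0}\int p_\sigma(t_\sigma)\le\int p(s)+C(t-s)
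$$
for $s=0$ and for a.e.\ $s<t$. As $\rho\in C([0,T];L^1)$, the upper limit is at most $\int p(t)$. By uniform convexity, $\rho_\sigma(t_\sigma)\to\rho(t)$ in $L^\gamma$. By the moment bound, it also converges in $L^1$.

In what follows, functions with index $\sigma$ are evaluated at $t_\sigma$ and the others at $t$. We have
$$
\int\big(\sqrt{u_\sigma v}-\sqrt{v_\sigma u}\big)^2=\int\big(u_\sigma v+v_\sigma u-2z_\sigma\sqrt{uv}\big)\longrightarrow0 .
$$
Therefore
$$
\rho\,(u_\sigma-u)=(u_\sigma v-v_\sigma u)+u\,(\rho_\sigma-\rho)\longrightarrow0\qquad\text{in }L^2 .
$$
Together with $0\le u_\sigma\le\rho_\sigma\to\rho$ in $L^1$, this gives $u_\sigma\to u$ in $L^1$, and then $v_\sigma\to v$. Since the convergent sequence $t_\sigma$ was arbitrary, the convergence is uniform in time. The $L^\infty$ bound gives the other exponents.
\end{proof}

\section{Uniqueness, rates and conclusion}

Let $(u,v)$ be any weak solution of \eqref{eq:D}, and let $(u_\sigma,v_\sigma)$ be weak solutions of \eqref{eq:B} with the same data. If we show that they converge to $(u,v)$ in some weak sense, then $(u,v)$ is unique. Once it is unique, Theorem \ref{thm:strong} gives \eqref{eq:strong} for the whole family.

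We write $\delta\rho=\rho_\sigma-\rho$ and $\delta\phi=\phi(\rho_\sigma)-\phi(\rho)$, and similarly $\delta p$, $\delta u$, $\delta S$. We shall use the elementary inequalities
\begin{equation}\label{eq:elem}
\begin{gathered}
|\delta\phi|^2\le\gamma(p+p_\sigma)\,\delta\phi\,\delta\rho,\qquad \rho_\sigma|\delta p|+p\,|\delta\rho|\le C|\delta\phi|,\\
|\phi(\hat\rho_\sigma)-\phi(\rho_\sigma)|\le C|W_\sigma-p_\sigma| .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:H}
Let $\mathcal J=\int\delta\phi\,\delta\rho$ and $\Sigma=u_\sigma(F-G)(p_\sigma)-u\,(F-G)(p)$. Then
\begin{equation}\label{eq:H}
\ddt\|\delta\rho\|_{H^{-1}}^2+\mathcal J\le C\|\delta\rho\|_{H^{-1}}^2+\|\Sigma\|_{H^{-1}}^2+C\eps_\sigma .
\end{equation}
\end{lem}

\begin{proof}
Let $\psi=(1-\Delta)^{-1}\delta\rho$, so that $\|\psi\|_{H^1}=\|\delta\rho\|_{H^{-1}}$ and $\|\nabla\psi\|_{L^\infty}+\|\Delta\psi\|_{L^2}\le C$. Testing the difference of \eqref{eq:pert} and \eqref{eq:pme} with $\psi$ gives
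$$
\frac12\ddt\|\psi\|_{H^1}^2=\int\big(\phi(\hat\rho_\sigma)-\phi(\rho)\big)(\psi-\delta\rho)-\int E_\sigma\cdot\nabla\psi+\int\delta S\,\psi .
$$
The derivative of $s\mapsto s\,(G(s^\gamma)-G(0))$ is bounded by $C\phi'(s)$, so $\delta S=G(0)\,\delta\rho+\Sigma+O(|\delta\phi|)$. Hence the right-hand side is at most
$$
-\mathcal J+C\|\delta\phi\|_{L^2}\|\psi\|_{L^2}+C\|\psi\|_{H^1}^2+\|\Sigma\|_{H^{-1}}\|\psi\|_{H^1}+C\eps_\sigma .
$$
We conclude by $\|\delta\phi\|_{L^2}^2\le C\mathcal J$ and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}\ref{c:FG}]
Here $\Sigma=0$, and the rate follows from \eqref{eq:H} and Gronwall's lemma. So $\rho$ is unique. It determines $p$ and $X$, and hence $(u,v)$ by \eqref{eq:rep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}\ref{c:1d}]
Let $\xi=\jx^{-2}$, let $\|\cdot\|_\xi$ be the norm of $L^2(\xi\diff x)$, and put $\mathcal J_\xi=\int\xi\,\delta\phi\,\delta\rho$. Define $Z=\int_{-\infty}^x\delta\rho$ and
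$$
N=\int\rho^0\big(|A_\sigma-A|+|B_\sigma-B|\big)\diff a,\qquad P=\int\rho^0\,|p_\sigma(X_\sigma)-p(X)|\diff a .
$$
Then $N'\le CP$.

Fix $(t,x)$. The maps $X_\sigma(t,\cdot)$ and $X(t,\cdot)$ are increasing on $\mathcal L$, so one of the sets $I_\sigma=\{X_\sigma\le x\}$ and $I=\{X\le x\}$ contains the other. By \eqref{eq:rep},
$$
Z=\int_{I_\sigma}(u^0e^{A_\sigma}+v^0e^{B_\sigma})-\int_I(u^0e^A+v^0e^B).
$$
Since $A,B\ge0$, it follows that $\int_{I_\sigma\triangle I}\rho^0\le|Z|+CN$. Using \eqref{eq:rep} again, we get
\begin{equation}\label{eq:prim}
\Big|\int_{-\infty}^x\delta u\Big|\le C(|Z|+N),\qquad\Big|\int_{-\infty}^x\delta S\Big|\le C(|Z|+N+P).
\end{equation}
A point $x$ lies between $X_\sigma(t,a)$ and $X(t,a)$ when $a\in I_\sigma\triangle I$. So Fubini's theorem, \eqref{eq:elem} and the moment bounds give
$$
P\le\int\rho_\sigma|\delta p|+\int|\p_xp|\,(|Z|+CN)\le C\mathcal J_\xi^{1/2}+C\,\|\jx\p_xp\|_{L^2}\,(\|Z\|_\xi+N).
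$$

The function $Z$ is bounded and solves
$$
\p_tZ=\p_x\big(\phi(\hat\rho_\sigma)-\phi(\rho)\big)+E_\sigma+\int_{-\infty}^x\delta S .
$$
We test with $Z\xi$ and use $|\xi'|\le\xi$, \eqref{eq:elem} and \eqref{eq:prim}:
$$
\frac12\ddt\|Z\|_\xi^2+\mathcal J_\xi\le C\|Z\|_\xi\big(\mathcal J_\xi^{1/2}+\|Z\|_\xi+N+P\big)+C\eps_\sigma .
$$
By Young's inequality, $\Lambda=\|Z\|_\xi^2+N^2$ satisfies
$$
\Lambda'\le C\big(1+\|\jx\p_xp\|_{L^2}^2\big)\Lambda+C\eps_\sigma .
$$
Proposition \ref{prop:D}\ref{D:mom} and Gronwall's lemma give $\Lambda\le C\sqrt\sigma$. The claim follows from \eqref{eq:prim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}\ref{c:in}]
\emph{Step 1: a neighbourhood of the tumour.} Let $U\supset K$ be an open set on which $\rho^0$ is positive and H\"older continuous. There is $\vartheta\in(0,1)$ such that $o_a(t)\le Ct^\vartheta$, locally uniformly for $a\in U$. Hence $\Omega_*=\Omega\cup(\{0\}\times U)$ is relatively open in $[0,T]\times\R^d$. Apply Lemma \ref{lem:local}, with the choice \eqref{eq:choice} for small $t$. On each compact subset of $\Omega_*$ we obtain $p\ge c>0$ and, for $|x-y|\le1$,
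\begin{equation}\label{eq:g}
|\nabla p|^2+|\Delta p|\le g,\qquad|\nabla p(t,x)-\nabla p(t,y)|\le g\,|x-y|\log\frac e{|x-y|},
\end{equation}
where $g(t)=Ct^{\vartheta-1}\ge1$.

Since $\sqrt g$ is integrable, the trajectories from $K$ stay in a compact subset of $U$ up to some time $t_0>0$. After that, \eqref{eq:along} bounds $p$ from below along all of them at once. So their graphs lie in a compact subset of $\Omega_*$. Choose $r_0\in(0,1)$ and a smooth function $0\le\zeta\le1$ with compact support in $\Omega_*$, such that $\zeta(t,x)=1$ whenever $|x-X(t,a)|\le r_0$ for some $a\in K$. We use \eqref{eq:g} on $\supp\zeta$.

Let $h(s)=s^\gamma/(\gamma-1)$ and put
$$
\eta=h(\rho_\sigma)-h(\rho)-h'(\rho)\,\delta\rho,\qquad\pi=W_\sigma-p,\qquad\ell=\min\{|X_\sigma-X|,r_0\}.
$$
On $\supp\zeta$, both $\eta$ and $\delta\phi\,\delta\rho$ are comparable to $|\delta\rho|^2$. We shall estimate
$$
\mathcal E=\int\zeta^2\eta,\qquad\mathcal I=\int\zeta^2|\nabla\pi|^2,\qquad\mathcal Q=\int u^0\big(\ell^2+|A_\sigma-A|^2\big)\diff a .
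$$

\emph{Step 2: the flows.} Since $A,A_\sigma\ge0$, the densities $X(t)_\#u^0$ and $X_\sigma(t)_\#u^0$ are bounded. If $\ell<r_0$, then $\zeta=1$ on the segment from $X$ to $X_\sigma$. If $\ell=r_0$, any bounded quantity is at most $C\ell$. Hence
\begin{equation}\label{eq:pX}
\int u^0|p_\sigma(X_\sigma)-p(X)|^2\diff a\le C(g\mathcal Q+\mathcal E).
\end{equation}
Moreover, for a.e.\ $t$,
$$
\p_t\ell^2\le2g\,\ell^2\log(e/\ell)+2\ell\,(\zeta|\nabla\pi|)(X_\sigma).
$$
The function $\mu(s)=s\log(e+1/s)$ is concave and increasing, and $\mu(s)\ge s$. Jensen's inequality and \eqref{eq:pX} give
\begin{equation}\label{eq:Q}
\mathcal Q'\le\tfrac12\mathcal I+Cg\,\mu(\mathcal Q)+C\mathcal E .
\end{equation}

For $\varphi\in C_c^\infty(\R^d)$ put $\Gamma=M|\nabla\varphi|+|\varphi|/r_0$, where $M$ is the Hardy--Littlewood maximal operator. Then $\|\Gamma\|_{L^2}\le C\|\varphi\|_{H^1}$ and
$$
|\varphi(X_\sigma)-\varphi(X)|\le C\ell\,\big(\Gamma(X_\sigma)+\Gamma(X)\big).
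$$
Write $\int\varphi\,\delta u$ and $\int\varphi\,\Sigma$ as integrals in $a$ by means of \eqref{eq:rep}. The Cauchy--Schwarz inequality and \eqref{eq:pX} yield
\begin{equation}\label{eq:dual}
\|\delta u\|_{H^{-1}}^2\le C\mathcal Q,\qquad\|\Sigma\|_{H^{-1}}^2\le C(g\mathcal Q+\mathcal E).
\end{equation}

\emph{Step 3: relative entropy.} We have $\eta=h(\rho_\sigma)-\rho_\sigma h'(\rho)+p$. In $\Omega$ the functions $p$ and $h'(\rho)$ are $C^1$, and $\diff h'(\rho)=\diff p/\rho$. By \eqref{eq:p}, $\p_tp-\nabla W_\sigma\cdot\nabla p=\gamma pw-\nabla\pi\cdot\nabla p$. Together with \eqref{eq:ren}, this gives
$$
\p_t\eta-\DIV(\eta\nabla W_\sigma)=\delta p\,\Delta W_\sigma-\frac{\delta\rho}\rho\big(\gamma pw-\nabla\pi\cdot\nabla p\big)+\big(h'(\rho_\sigma)-h'(\rho)\big)S_\sigma .
$$
On $\supp\zeta$, both $\gamma p\,\delta\rho/\rho$ and $\rho\,(h'(\rho_\sigma)-h'(\rho))$ equal $\delta p+O(|\delta\rho|^2)$. So the right-hand side is
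$$
\delta p\,\Big(\Delta\pi+\frac{\delta S}\rho\Big)+\frac{\delta\rho}\rho\,\nabla\pi\cdot\nabla p+O(g|\delta\rho|^2).
$$
Now use $\delta p=\pi+(p_\sigma-W_\sigma)$, $(p_\sigma-W_\sigma)\Delta W_\sigma\le0$ and $\delta S=\Sigma+O(|\delta\rho|)$. We obtain
$$
\p_t\eta-\DIV(\eta\nabla W_\sigma)\le\pi\Delta\pi+\frac{\pi\Sigma}\rho+C\sqrt g\,|\delta\rho||\nabla\pi|+Cg\big(|\delta\rho|^2+|p_\sigma-W_\sigma|\big).
$$

We test this with $\zeta^2$. Put $b_\sigma(t)=\|(p_\sigma-W_\sigma)(t)\|_{L^2}\le C$. The terms with derivatives of $\zeta$ are bounded by
$$
C\int_{\supp\zeta}\Big(\zeta|\pi||\nabla\pi|+|\delta\rho|^2\big(1+\zeta|\nabla\pi|+\zeta\sqrt g\big)\Big).
$$
Since $|\pi|\le C|\delta\rho|+|p_\sigma-W_\sigma|$, we have
$$
\int_{\supp\zeta}\big(\pi^2+|\delta\rho|^2\big)\le C(\mathcal J+b_\sigma),\qquad\|\zeta^2\pi/\rho\|_{H^1}^2\le C(\mathcal I+\mathcal J+g\mathcal E+gb_\sigma).
$$
We bound $\int\zeta^2\pi\Sigma/\rho$ by duality and \eqref{eq:dual}. Young's inequality then gives
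\begin{equation}\label{eq:E}
\mathcal E'+\tfrac12\mathcal I\le C_1\mathcal J+Cg\,(\mathcal E+\mathcal Q+b_\sigma).
\end{equation}

\emph{Step 4: conclusion.} The function $\Lambda=C_1\|\delta\rho\|_{H^{-1}}^2+\mathcal E+\mathcal Q$ is bounded and continuous, and $\Lambda(0)=0$. By \eqref{eq:H}, \eqref{eq:Q}, \eqref{eq:dual} and \eqref{eq:E},
$$
\Lambda'\le Cg\,\mu(\Lambda)+C(gb_\sigma+\eps_\sigma).
$$
Splitting the integral at $t=\sqrt\sigma$ shows that $\int_0^T(gb_\sigma+\eps_\sigma)\le C\sigma^{\vartheta/2}$. Osgood's lemma gives $\Lambda\le C\sigma^{2\kappa}$ with $\kappa=\frac\vartheta4\exp(-C\int_0^Tg)$. The claim follows from \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}\ref{c:gen}]
First we show that weak solutions are stable. Let $(u_n,v_n)$ solve \eqref{eq:D}, with data converging in $\mathcal A$. By Proposition \ref{prop:D}, along a subsequence $(u_n,v_n)\to(u,v)$ weakly*, $p_n\to p=(u+v)^\gamma$ locally uniformly for $t>0$, and $\nabla p_n\to\nabla p$ weakly in $L^2$. By \eqref{eq:W2q}, $\nabla p_n\to\nabla p$ locally uniformly in $\{p>0\}$. On $\{p=0\}$ we have $\rho_n|\nabla p_n|\to0$ in $L^1_{loc}$. So the fluxes converge, and $(u,v)$ is a weak solution with the limiting data.

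Fix a metric for the weak* topology on the relevant ball of $L^\infty$. To each datum assign the diameter of its set of weak solutions, which is nonempty by Theorem \ref{thm:ES}. By the previous paragraph this diameter is upper semicontinuous on $\mathcal A$. Hence its zero set is a $G_\delta$.

To see that this set is dense, approximate $\rho^0$ by smooth positive functions $\rho^0_n\le p_H^{1/\gamma}$. Put $u^0_n=\rho^0_n\,(u^0/\rho^0)\,\mathbf 1_{B_n}$, with $0/0=0$, and $v_n^0=\rho_n^0-u_n^0$. These data converge to $(u^0,v^0)$ and fall under case \ref{c:in}. They are segregated if $(u^0,v^0)$ is.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:D}}\label{app}

We use two classical facts about the equation $\p_t\rho=\Delta\phi(\rho)+f$.
\begin{enumerate}
\item For $0\le f\in L^1\cap L^\infty((0,T)\times\R^d)$, the Cauchy problem has exactly one nonnegative distributional solution in $L^\infty(0,T;L^1\cap L^\infty)$. It belongs to $C([0,T];L^1)$. Two solutions with the same initial datum satisfy $\|(\rho_1-\rho_2)(t)\|_{L^1}\le\int_0^t\|f_1-f_2\|_{L^1}$. See \cite{BC,Va}.
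\item If $\rho$ is a smooth positive solution in $(0,1]\times B_3$ with $\rho+|f|\le M$, then $\|\rho\|_{C^\alpha([1/4,1]\times B_2)}\le C$, where $\alpha$ and $C$ depend only on $d$, $\gamma$ and $M$. See \cite{AMU,PoV}.
\end{enumerate}

Choose $R_n\in C_c^\infty((0,T)\times B_n)$ with $0\le R_n\le R_0$ and $R_n\to R$ a.e. Choose $\rho_n^0\in C_c^\infty(\R^d)$ with $0\le\rho_n^0\le p_H^{1/\gamma}$ and $\rho^0_n\to\rho^0$ in $L^1(\jx^2\diff x)$. Put $\epsilon_n=n^{-d-2}$, and let $\rho_n$ be the classical solution of
$$
\p_t\rho_n=\Delta\phi(\rho_n)+R_n\rho_n,\qquad\rho_n(0)=\rho_n^0+\epsilon_n .
$$
Then $\epsilon_n\le\rho_n\le C$. The equation is uniformly parabolic, so $\rho_n-\epsilon_n$ and its derivatives decay faster than any power of $|x|$. The pressure $p_n=\rho_n^\gamma$ solves
$$
\p_tp_n=\gamma p_n(\Delta p_n+R_n)+|\nabla p_n|^2 .
$$

Integration against $\jx^2$ gives
$$
\ddt\int\jx^2(\rho_n-\epsilon_n)=2d\int\big(\phi(\rho_n)-\phi(\epsilon_n)\big)+\int\jx^2R_n\rho_n\le C\int\jx^2(\rho_n-\epsilon_n)+C .
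$$
So this moment is bounded, and consequently
\begin{multline*}
\ddt\int\jx^2(p_n-\epsilon_n^\gamma)+(\gamma-1)\int\jx^2|\nabla p_n|^2\\
=\gamma d\int(p_n^2-\epsilon_n^{2\gamma})+\gamma\int\jx^2R_np_n\le C .
\end{multline*}
By (2), a subsequence of $\rho_n$ converges locally uniformly for $t>0$. Its limit solves \eqref{eq:pme} with the same $R$ and $\rho^0$, so it equals $\rho$ by (1) and Gronwall's lemma. This proves the continuity in time, \ref{D:mom} and \ref{D:hol}.

For \ref{D:sec} we argue as in \cite{DP,J2}. Multiply the pressure equation by $-\Delta p_n$ and use the identity $\int|\nabla p_n|^2\Delta p_n=\frac23\int p_n(|D^2p_n|^2-|\Delta p_n|^2)$. This gives
$$
\frac12\ddt\int|\nabla p_n|^2+\Big(\gamma-\frac23\Big)\int p_n|\Delta p_n|^2+\frac23\int p_n|D^2p_n|^2=-\gamma\int p_nR_n\Delta p_n .
$$
Since $\int p_nR_n^2\le C$, Young's inequality and multiplication by $t$ yield $\iint t\,p_n|D^2p_n|^2\le C$. Next,
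\begin{align*}
\int p_n^{\nu-2}|\nabla p_n|^4&=-\frac1{\nu-1}\int p_n^{\nu-1}\DIV(|\nabla p_n|^2\nabla p_n)\\
&\le C\Big(\int p_n^{\nu-2}|\nabla p_n|^4\Big)^{1/2}\Big(\int p_n^\nu|D^2p_n|^2\Big)^{1/2}.
\end{align*}
Now \ref{D:sec} follows by lower semicontinuity on compact subsets of $\Omega$.

For \ref{D:ini}, put $\tilde\rho_n(s,y)=\rho_n(ts,a+\sqrt t\,y)$ for $0\le s\le1$. It solves the same equation with a source bounded by $Ct$. With $\bar\rho=\rho^0(a)$, Kato's inequality gives
$$
\p_s|\tilde\rho_n-\bar\rho|\le\Delta|\phi(\tilde\rho_n)-\phi(\bar\rho)|+Ct .
$$
Test with $e^{-\langle y\rangle}$, whose Laplacian is bounded by $Ce^{-\langle y\rangle}$. Gronwall's lemma and the limit $n\to\infty$ give
$$
\sup_{s\le1}\int_{B_2}|\rho(ts,a+\sqrt t\,y)-\bar\rho|\diff y\le C\Big(t+\int e^{-|y|}\,|\rho^0(a+\sqrt t\,y)-\bar\rho|\diff y\Big).
$$
Interpolating between this bound and the H\"older bound (2) for $\tilde\rho_n$ proves \ref{D:ini}. \qed

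\end{document}
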